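\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathbf H}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1. }}

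\title{A short proof of the commutativity of limits in the nonlinear bending theory for prestrained microheterogeneous plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of B\"ohnlein, Bouck, Neukamm, Padilla-Garza and Richter on prestrained plates of thickness $h$ with a microstructure of period $\epsilon$: letting first $\epsilon\to0$ and then $h\to0$ gives the same bending energy as letting $h/\epsilon\to\gamma$ and then $\gamma\to\infty$. The lower bound follows by testing with the stress of the linear cell problem. The recovery sequence is an explicit formula built directly on the given $W^{2,2}$ isometry. Continuity in $\gamma$ is read off from the Saint-Venant conditions. We use neither an expansion of the homogenized stored energy nor approximation by smooth isometries, and the argument applies to every bounded Lipschitz domain.
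\end{abstract}

\tableofcontents

\section{Introduction and main result}

A thin plate made of a periodic composite has two small lengths, its thickness $h$ and the period $\epsilon$. Its effective model may depend on the way in which they are sent to zero. For prestrained plates in the bending regime, the simultaneous limit with $h/\epsilon\to\gamma\in(0,\infty)$ was computed in \cite{BNPS23}, following \cite{FJM02,Sch07,HNV14,PG22}. It is a bending energy $\E^\gamma_{\hom}$.

B\"ohnlein, Bouck, Neukamm, Padilla-Garza and Richter \cite{BBNPR24} proved that $\E^\gamma_{\hom}$ depends continuously on $\gamma\in[0,\infty]$, and that $\E^\infty_{\hom}$ is the consecutive limit in which $\epsilon\to0$ comes first. These are Theorems 1.1 and 1.2 of their paper, and we reprove both under the same numbers. The statements are theirs, and our contribution is the proof. Their convergence rates, which require additional structure of the material, are a separate matter and are not treated here.

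\subsection{The three-dimensional model}

Let $S\subset\R^2$ be a bounded Lipschitz domain. We put $I=(-\frac12,\frac12)$, $\Omega=S\times I$, $\Y=\R^2/\Z^2$ and $\Box=I\times\Y$, and write $x=(x',x_3)$ and $\nabla_h=(\nabla'|\frac1h\partial_3)$. A plate with stored energy $W$ and prestrain $B$ has the energy
\[
\E_{h,\epsilon}(v)=\frac1{h^2}\int_\Omega W\Big(x,\tfrac{x'}\epsilon,\nabla_hv\,\big(\Id+hB(x,\tfrac{x'}\epsilon)\big)^{-1}\Big)\dd x .
\]
The hypotheses on $W$ and $B$ are listed in Definition~\ref{D:W} and compared with those of \cite{BBNPR24} in Remark~\ref{R:hyp}. Homogenization at fixed $h$ (see \cite{Mul87,BF07}) leads to
\begin{align*}
\E_{h,\hom}(v)&=\frac1{h^2}\int_\Omega W^h_{\hom}(x,\nabla_hv)\dd x,\\
W^h_{\hom}(x,F)&=\inf_{k\in\N}\ \inf_{\varphi\in W^{1,2}_{\rm per}(k\Y;\R^3)}\fint_{k\Y}W\big(x,y,(F+\nabla_y\varphi)(\Id+hB(x,y))^{-1}\big)\dd y .
\end{align*}
Here $\nabla_y\varphi$ denotes the $3\times3$ matrix $(\partial_{y_1}\varphi|\partial_{y_2}\varphi|0)$, and $\E_{h,\hom}=+\infty$ outside $W^{1,2}(\Omega;\R^3)$. As in \cite{BBNPR24}, this functional is the starting point for the consecutive limit.

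\subsection{Commutativity}

Let $W^{2,2}_\iso$ be the set of $v\in W^{2,2}(S;\R^3)$ with $\nabla'v^\top\nabla'v=\Id$. For such $v$ we put $b_v=\partial_1v\wedge\partial_2v$ and $\II_v=\nabla'v^\top\nabla'b_v$. Differentiating the constraint gives
\begin{equation}\label{eq:gauss}
\partial_i\partial_jv=-(\II_v)_{ij}\,b_v .
\end{equation}
For $\gamma\in[0,\infty]$ the bending energy is
\[
\E^\gamma_{\hom}(v)=\int_SQ^\gamma_\eff\big(x',\II_v-B^\gamma_\eff\big)\dd x'+\mathcal I^\gamma_\res\qquad\text{for }v\in W^{2,2}_\iso,
\]
and $+\infty$ otherwise. Its coefficients are defined in Section~\ref{S:eff}.

\begin{theorem}[Continuity in $\gamma$]\label{T:gamma}
Let $Q$ and $B$ be as in Section~\ref{S:eff}, and let $\gamma\to\bar\gamma$ in $[0,\infty]$. Then $Q^\gamma_\eff(x',\cdot)\to Q^{\bar\gamma}_\eff(x',\cdot)$ for a.e.\ $x'$, $B^\gamma_\eff\to B^{\bar\gamma}_\eff$ a.e.\ and in $L^2(S)$, and $\mathcal I^\gamma_\res\to\mathcal I^{\bar\gamma}_\res$. Moreover, $\E^\gamma_{\hom}$ $\Gamma$-converges to $\E^{\bar\gamma}_{\hom}$ in $L^2(S)$.
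\end{theorem}

We prove this in Section~\ref{S:gamma}.

\begin{theorem}[Consecutive limit]\label{T:cons}
Let $W$ and $B$ be as in Definition~\ref{D:W}, and let $h\to0$.
\begin{itemize}
\item[(a)] (Compactness). If $\limsup\E_{h,\hom}(v_h)<\infty$, then there is $v\in W^{2,2}_\iso$ such that, along a subsequence, $v_h-\fint_\Omega v_h\to v$ and $\nabla_hv_h\to(\nabla'v|b_v)$ in $L^2(\Omega)$.
\item[(b)] (Lower bound). If $v_h-\fint_\Omega v_h\to v$ in $L^2(\Omega)$, then $\liminf\E_{h,\hom}(v_h)\ge\E^\infty_{\hom}(v)$.
\item[(c)] (Recovery sequence). For every $v\in W^{2,2}_\iso$ there are $v_h\in C^\infty(\overline\Omega;\R^3)$ with $v_h\to v$ in $W^{1,2}(\Omega)$ and $\E_{h,\hom}(v_h)\to\E^\infty_{\hom}(v)$.
\end{itemize}
\end{theorem}

We prove this in Section~\ref{S:cons}. The two theorems combine to the commutativity statement
\[
\Gamma\text{-}\lim_{h\to0}\E_{h,\hom}=\E^\infty_{\hom}=\Gamma\text{-}\lim_{\gamma\to\infty}\E^\gamma_{\hom}.
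\]

\subsection{Method and earlier work}

Apart from standard analysis, we use the rigidity and compactness theorems of Friesecke, James and M\"uller (Theorem~\ref{T:FJM}) and the fact that $W^{2,2}$ isometries are ruled (Theorem~\ref{T:ruled}). Both also underlie the original proof. Three further ingredients of that proof are replaced by direct arguments.

The first is the quadratic expansion of $W^h_{\hom}$ due to Neukamm and Richter \cite{NR24}, which extends \cite{MN11}. We instead bound the energy density from below by an affine function whose slope is the stress of the linear cell problem. This bound survives averaging over any number of cells, as well as weak limits. The use of rigidity on large cells is taken from \cite{MN11}. The affine bound is a crude relative of the matching convex lower bound in \cite{NS18}.

The second is the recovery sequence. In \cite{BBNPR24} the isometry is first approximated by smooth ones. This is a deep step \cite{Pak04,Hor11}, and these references require more than Lipschitz regularity of $\partial S$. Then \cite[Proposition 4.4]{BGNPP23} is invoked, which goes back to \cite{Sch07} for the curved part of the plate and to a Nash--Kuiper construction \cite{PG22} for the flat part. We keep the two mechanisms of \cite{Sch07,PG22}, namely small displacements and wrinkles. However, we show by duality that they generate a dense set of membrane strains on the given, non-smooth isometry, and that one family of parallel wrinkles is enough. The linear part of this set spans the finite strain space of \cite{LMP10}. The wrinkle profile is the usual one \cite{LP17}, and saving wrinkle directions by means of a symmetrized gradient is familiar from convex integration \cite{CS19}.

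The third is the compactness result for scaled strains \cite[Lemma 5.1]{NV13} used for Theorem~\ref{T:gamma}. In Fourier variables the relaxation spaces are described by linear differential equations, in which one can simply let $\gamma\to\bar\gamma$.

\section{The effective quantities}\label{S:eff}

We recall the definitions from \cite{NV13,BNPS23,BBNPR24}. Let $B\in L^2(\Omega\times\Y;\R^{3\times3})$, and let $Q(x,y,G)=\mathbb L(x,y)G:G$, with $\mathbb L$ symmetric, be a measurable family of quadratic forms such that
\begin{equation}\label{eq:Q}
\alpha|\sym G|^2\le Q(x,y,G)\le\beta|\sym G|^2,\qquad 0<\alpha\le\beta .
\end{equation}
For $x'\in S$ we equip $\HH=L^2(\Box;\R^{3\times3}_{\sym})$ with the equivalent norm $\|H\|_{x'}^2=\int_\Box Q(x',x_3,y,H)$. We identify $\R^2$ with $\R^2\times\{0\}$. For $A\in\R^{2\times2}$, the matrix $\iota(A)\in\R^{3\times3}$ has upper left block $A$ and zeros elsewhere.

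\begin{definition}[Relaxation spaces]
$\HH^\gamma_\rel$ is the closure in $\HH$ of the set of fields $\iota(M)+\sym X$, where $M\in\R^{2\times2}_{\sym}$ and
\begin{itemize}
\item for $\gamma=0$: $X=\iota(\nabla\varphi+x_3\nabla^2\zeta)+g\otimes e_3$ with $\varphi\in W^{1,2}(\Y;\R^2)$, $\zeta\in W^{2,2}(\Y)$, $g\in L^2(\Box;\R^3)$;
\item for $0<\gamma<\infty$: $X=\nabla_y\varphi+\gamma^{-1}\partial_3\varphi\otimes e_3$ with $\varphi\in W^{1,2}(\Box;\R^3)$;
\item for $\gamma=\infty$: $X=\nabla_y\varphi+d\otimes e_3$ with $\varphi\in L^2(I;W^{1,2}(\Y;\R^3))$, $d\in L^2(I;\R^3)$.
\end{itemize}
\end{definition}

Taking the closure does not affect the infima below. For $G\in\R^{2\times2}_{\sym}$ put
\begin{equation}\label{eq:f}
f^\gamma(x',G)=\min_{\chi\in\HH^\gamma_\rel}\|\iota(x_3G)-\sym B(x',\cdot)+\chi\|_{x'}^2 ,
\end{equation}
and let $Q^\gamma_\eff(x',G)$ be the same minimum with $B=0$. The minimizer depends linearly on $(G,B)$. It depends measurably on $x'$, being the limit of its Galerkin approximations.

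The upper left block of $\int_\Y\chi\dd y$ is independent of $x_3$. Hence $\chi$ is orthogonal to $\iota(x_3G)$ in $L^2(\Box)$, and
\begin{equation}\label{eq:ell}
\tfrac\alpha{12}|G|^2\le Q^\gamma_\eff(x',G)\le\tfrac\beta{12}|G|^2 .
\end{equation}
Thus $f^\gamma(x',\cdot)$ is a quadratic polynomial with positive definite leading part $Q^\gamma_\eff(x',\cdot)$.

\begin{definition}[Effective prestrain and residual energy]
Let $B^\gamma_\eff(x')$ be the minimizer of $f^\gamma(x',\cdot)$ and $\rho^\gamma(x')$ its minimum value. We put $\mathcal I^\gamma_\res=\int_S\rho^\gamma\dd x'$.
\end{definition}

In other words, the orthogonal projection of $\sym B$ onto $\iota(x_3\R^{2\times2}_{\sym})+\HH^\gamma_\rel$ equals $\iota(x_3B^\gamma_\eff)$ modulo $\HH^\gamma_\rel$, and $\rho^\gamma$ is the squared norm of the remainder. This is the form of the definition given in \cite{BBNPR24}. Completing the square gives $f^\gamma(x',G)=Q^\gamma_\eff(x',G-B^\gamma_\eff)+\rho^\gamma$. Therefore
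\begin{gather}
\E^\gamma_{\hom}(v)=\int_Sf^\gamma(x',\II_v)\dd x'\qquad\text{for }v\in W^{2,2}_\iso,\label{eq:Ef}\\
\tfrac\alpha{12}|B^\gamma_\eff(x')|^2+\rho^\gamma(x')\le f^\gamma(x',0)\le\beta\|B(x',\cdot)\|^2_{L^2(\Box)} .\label{eq:dom}
\end{gather}

\section{Proof of Theorem \ref{T:gamma}}\label{S:gamma}

For $\chi\in\HH$ and $\xi\in2\pi\Z^2$ let $\hat\chi_\xi(x_3)=\int_\Y\chi(x_3,y)e^{-i\xi\cdot y}\dd y$. For $\xi\ne0$ put $\kappa=|\xi|$, and take components in the orthonormal basis $n=\xi/\kappa$, $m=n^\perp$, $e_3$. In this section a prime on a function denotes its derivative in $x_3$. The first lemma states the Saint-Venant compatibility conditions in these variables.

\begin{lemma}\label{L:SV}
A field $\chi\in\HH$ belongs to $\HH^\gamma_\rel$ if and only if the upper left block of $\hat\chi_0$ is constant and, for every $\xi\neq0$, the function $T=\hat\chi_\xi$ satisfies, in the sense of distributions on $I$,
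\begin{align}
&T_{mm}=0,\quad T_{nm}'=i\kappa\gamma T_{m3},\quad T_{nn}''=2i\kappa\gamma T_{n3}'+\kappa^2\gamma^2T_{33}&&\text{if }\gamma<\infty,\label{eq:SV}\\
&T_{mm}=T_{m3}=T_{33}=0&&\text{if }\gamma=\infty .\label{eq:SVinf}
\end{align}
\end{lemma}

\begin{proof}
The conditions define a closed subspace, and $\chi$ is the limit of its Fourier partial sums. So it suffices to compare the two spaces one frequency at a time, allowing complex values. At $\xi=0$ the upper left block is the constant $M$, and the third column is arbitrary for every $\gamma$.

Let $\xi\ne0$ and $\gamma\in(0,\infty]$. The displacement $\varphi(x_3)e^{i\xi\cdot y}$ produces $T_{mm}=0$ and
\[
T_{nn}=i\kappa\varphi_n,\quad 2T_{nm}=i\kappa\varphi_m,\quad 2T_{n3}=i\kappa\varphi_3+\tfrac1\gamma\varphi_n',\quad 2T_{m3}=\tfrac1\gamma\varphi_m',\quad T_{33}=\tfrac1\gamma\varphi_3',
\]
where the terms with $\frac1\gamma$ are absent if $\gamma=\infty$. These relations imply \eqref{eq:SV} or \eqref{eq:SVinf}. Conversely, given a solution $T$, define $\varphi$ by the first three relations. The conditions on $T$ then give the last two. For $\gamma<\infty$ they also give $T_{nn}',T_{nm}'\in L^2$, and hence $\varphi\in W^{1,2}(I)$.

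For $\gamma=0$, the fields at frequency $\xi$ have $T_{mm}=0$, $2T_{nm}=i\kappa\varphi_m$ and $T_{nn}=i\kappa\varphi_n-\kappa^2x_3\zeta$ with constants $\varphi,\zeta$, and their third column is arbitrary. This is the general solution of \eqref{eq:SV}.
\end{proof}

\begin{lemma}\label{L:mosco}
Let $\gamma_j\to\bar\gamma$ in $[0,\infty]$.
\begin{itemize}
\item[(a)] If $\chi_j\in\HH^{\gamma_j}_\rel$ and $\chi_j\rightharpoonup\chi$ in $\HH$, then $\chi\in\HH^{\bar\gamma}_\rel$.
\item[(b)] If $\chi\in\HH^{\bar\gamma}_\rel$, then $\dist(\chi,\HH^{\gamma_j}_\rel)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\gamma_j<\infty$. For (a), pass to the limit in the conditions of Lemma~\ref{L:SV}. If $\bar\gamma=\infty$, first divide the last two equations of \eqref{eq:SV} by $\gamma_j$ and $\gamma_j^2$, respectively.

The fields $\chi$ with $\dist(\chi,\HH^{\gamma_j}_\rel)\to0$ form a closed subspace. So for (b) it suffices to treat a single coefficient $T$ with $\xi\ne0$. If $\bar\gamma<\infty$, let $J$ denote integration from $0$ to $x_3$, and add
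\[
i\kappa(\gamma_j-\bar\gamma)JT_{m3}\ \text{ to }T_{nm},\qquad
2i\kappa(\gamma_j-\bar\gamma)JT_{n3}+\kappa^2(\gamma_j^2-\bar\gamma^2)J^2T_{33}\ \text{ to }T_{nn}.
\]
The result solves \eqref{eq:SV} for $\gamma_j$ and tends to $T$. If $\bar\gamma=\infty$, we may assume that $T$ is smooth on $\bar I$. Keep $T_{nn},T_{nm},T_{n3}$, and solve \eqref{eq:SV} for $T_{m3}$ and $T_{33}$. The new entries are $O(1/\gamma_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gamma}]
Let $\gamma_j\to\bar\gamma$.

\step1 Convergence of the coefficients. Fix $x'$ and $G$. Lemma~\ref{L:mosco}(b) gives $\limsup f^{\gamma_j}(x',G)\le f^{\bar\gamma}(x',G)$. The minimizers in \eqref{eq:f} are bounded, so Lemma~\ref{L:mosco}(a) and weak lower semicontinuity give $\liminf f^{\gamma_j}(x',G)\ge f^{\bar\gamma}(x',G)$. Thus the polynomials $f^{\gamma_j}(x',\cdot)$ converge pointwise, and so their coefficients converge. By \eqref{eq:ell}, their minimizers $B^{\gamma_j}_\eff(x')$ and minima $\rho^{\gamma_j}(x')$ converge too. By \eqref{eq:dom} and dominated convergence, $B_\eff^{\gamma_j}$ converges in $L^2(S)$ and $\mathcal I^{\gamma_j}_\res$ converges.

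\step2 $\Gamma$-convergence. By dominated convergence $\E^{\gamma_j}_{\hom}(v)\to\E^{\bar\gamma}_{\hom}(v)$, so constant sequences are recovery sequences. Now let $v_j\to v$ in $L^2(S)$ with bounded energy. By \eqref{eq:gauss}, \eqref{eq:ell} and \eqref{eq:dom}, the $v_j$ are bounded in $W^{2,2}$. Hence $v\in W^{2,2}_\iso$ and $\II_{v_j}\rightharpoonup\II_v$ in $L^2$. By convexity,
\[
\E^{\gamma_j}_{\hom}(v_j)\ge\E^{\gamma_j}_{\hom}(v)+\int_S\partial_Gf^{\gamma_j}(x',\II_v):(\II_{v_j}-\II_v)\dd x' .
\]
The last integral tends to zero, since $\partial_Gf^{\gamma_j}(\cdot,\II_v)$ converges strongly in $L^2(S)$ by Step~1 and dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{T:cons}}\label{S:cons}

We begin with the hypotheses.

\begin{definition}[Stored energy and prestrain]\label{D:W}
We assume that $B\in L^\infty(\Omega\times\Y;\R^{3\times3})$ and that $W:\Omega\times\Y\times\R^{3\times3}\to[0,\infty)$ is a Carath\'eodory function such that, for a.e.\ $(x,y)$ and all $F$:
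\begin{itemize}
\item[(W1)] $W(x,y,RF)=W(x,y,F)$ for all $R\in\SO$;
\item[(W2)] $\alpha\dist^2(F,\SO)\le W(x,y,F)\le\beta(1+|F|^2)$;
\item[(W3)] $W(x,y,\Id+G)=Q(x,y,G)+o(|G|^2)$ as $G\to0$, where $Q$ is a quadratic form with $Q(x,y,G)\le\beta|G|^2$;
\item[(W4)] $W(x,y,F)\le\beta\dist^2(F,\SO)$.
\end{itemize}
No uniformity in $(x,y)$ is required of the error in (W3). Condition (W4) is used only for part (c).
\end{definition}

Conditions (W1)--(W3) imply \eqref{eq:Q}: the form $Q\ge0$ vanishes on skew matrices, and $\dist(\Id+G,\SO)=|\sym G|+O(|G|^2)$.

\begin{remark}\label{R:hyp}
Conditions (W1)--(W3) follow from \cite[Definition 4.1]{BBNPR24}. The last condition there is printed as $W\le C(1+|F|^2)$ near $\SO$, but it is used in the proof of the upper bound as $W\le C\dist^2(F,\SO)$ near $\SO$. Given quadratic growth, the latter is (W4). This reading is necessary: Appendix~\ref{A} shows that (c) fails under the printed condition. Boundedness of $B$, which makes $\Id+hB$ invertible for small $h$, is implicit in \cite{BBNPR24} and is required by the theorem of \cite{NR24} on which that paper relies. We have also restored the factor $h^{-2}$ in $\E_{h,\hom}$.
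\end{remark}

\begin{theorem}[{\cite[Theorems 3.1 and 4.1]{FJM02}, \cite[Theorem 6]{FJM06}}]\label{T:FJM}\mbox{}
\begin{itemize}
\item[(a)] There is a constant $C$ such that for every cube $U\subset\R^3$ and every $u\in W^{1,2}(U;\R^3)$, some $R\in\SO$ satisfies $\|\nabla u-R\|_{L^2(U)}\le C\|\dist(\nabla u,\SO)\|_{L^2(U)}$.
\item[(b)] Suppose that $\|\dist(\nabla_hv_h,\SO)\|_{L^2(\Omega)}=O(h)$. Then there are measurable $R_h:S\to\SO$ with $\|\nabla_hv_h-R_h\|_{L^2(\Omega)}=O(h)$. Along a subsequence, $\nabla_hv_h\to(\nabla'v|b_v)$ in $L^2(\Omega)$ for some $v\in W^{2,2}_\iso$.
\end{itemize}
\end{theorem}

From now on $h$ is small. We rescale the energy density by setting
\[
W_h(x,y,Z)=h^{-2}\,W\big(x,y,(\Id+hZ)(\Id+hB(x,y))^{-1}\big).
\]
Since $(\Id+hZ)(\Id+hB)^{-1}=\Id+h(Z-B)(\Id+hB)^{-1}$, condition (W3) gives, for a.e.\ $(x,y)$,
\begin{equation}\label{eq:lin}
W_h(x,y,Z)\to Q(x,y,Z-B(x,y))\qquad\text{locally uniformly in }Z .
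\end{equation}
By (W1), for all $R\in\SO$ and $G\in\R^{3\times3}$,
\begin{equation}\label{eq:cell}
h^{-2}W^h_{\hom}\big(x,R(\Id+hG)\big)=\inf_{k,\varphi}\fint_{k\Y}W_h(x,y,G+\nabla_y\varphi)\dd y .
\end{equation}

\begin{lemma}\label{L:rig}
There is a constant $C$ such that for a.e.\ $x$, all small $h$, and all $G$, $k$ and $\varphi\in W^{1,2}_{\rm per}(k\Y;\R^3)$,
\[
h^{-2}\dist^2(\Id+hG,\SO)+\fint_{k\Y}|\nabla_y\varphi|^2\dd y\le C\Big(1+\fint_{k\Y}W_h(x,y,G+\nabla_y\varphi)\dd y\Big).
\]
\end{lemma}

\begin{proof}
By (W2) and the boundedness of $B$, we have $\dist^2(\Id+hZ,\SO)\le Ch^2(1+W_h(x,y,Z))$. Apply Theorem~\ref{T:FJM}(a) to $u(z)=(\Id+hG)z+h\varphi(z_1,z_2)$ on $(0,k)^3$. Since $\nabla_y\varphi$ has mean zero, $\fint|\nabla u-R|^2=|\Id+hG-R|^2+h^2\fint|\nabla_y\varphi|^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cons} item (a)]
Lemma~\ref{L:rig} and \eqref{eq:cell} give $\dist^2(F,\SO)\le C(h^2+W^h_{\hom}(x,F))$. Now apply Theorem~\ref{T:FJM}(b) and Poincar\'e's inequality.
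\end{proof}

\subsection{Lower bound: Proof of Theorem \ref{T:cons} item (b)}

\begin{proof}
We may pass to a subsequence along which the energies converge to their lower limit, and assume that this limit is finite. By (a), $v\in W^{2,2}_\iso$ and $\nabla_hv_h\to R:=(\nabla'v|b_v)$ in $L^2$.

\step1 The limiting strain, as in \cite{FJM02}. With $R_h$ from Theorem~\ref{T:FJM}(b), write $\nabla_hv_h=R_h(\Id+hE_h)$. Along a further subsequence, $E_h\rightharpoonup E$ in $L^2$. Since $R_h\to R$ in $L^2$ and $R_h$ is bounded, also $R_hE_h\rightharpoonup RE$. For $j=1,2$ we have $\partial_3(R_hE_he_j)=\partial_j(\frac1h\partial_3v_h)$, and in the limit $\partial_3(REe_j)=\partial_jb_v$. Hence the upper left block of $E$ is $x_3\II_v+M(x')$ for some $M\in L^2(S;\R^{2\times2})$.

\step2 The stress. Let $\chi(x',\cdot)$ be the minimizer in \eqref{eq:f} for $\gamma=\infty$ and $G=\II_v(x')$. Put
\[
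H=\iota(x_3\II_v)-\sym B+\chi,\qquad\Sigma=\mathbb LH,\qquad\bar\Sigma=\int_\Y\Sigma\dd y .
\]
Then $\Sigma$ is symmetric and square integrable, and $\int_{\Omega\times\Y}Q(H)=\E^\infty_{\hom}(v)$ by \eqref{eq:Ef}. By minimality, $\Sigma(x',\cdot)$ is orthogonal to $\HH^\infty_\rel$ in $L^2(\Box)$. Varying $\varphi$, $d$ and $M$ in turn, we find that a.e.
\begin{equation}\label{eq:EL}
\fint_{k\Y}\Sigma:\nabla_y\varphi\dd y=0\ \text{ for all }\varphi\in W^{1,2}_{\rm per}(k\Y;\R^3),\qquad\bar\Sigma e_3=0,\qquad\int_I\bar\Sigma\dd x_3=0 .
\end{equation}
(The case $k>1$ follows from $k=1$ by averaging $\varphi$ over its integer translates.) By Step~1 and the last two identities,
\begin{equation}\label{eq:pair}
\int_{\Omega\times\Y}\Sigma:(E-B)=\int_{\Omega\times\Y}\Sigma:(\iota(x_3\II_v)-B)=\int_{\Omega\times\Y}\Sigma:H=\E^\infty_{\hom}(v).
\end{equation}

\step3 An affine minorant. Fix $\delta>0$. Let $r_h(x,y)$ be the smallest nonnegative number such that
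\begin{equation}\label{eq:minor}
2\Sigma:(Z-B)-Q(H)\le W_h(x,y,Z)+\delta|Z|^2+r_h\qquad\text{for all }Z\in\R^{3\times3}.
\end{equation}
We claim that $r_h\to0$ in $L^1(\Omega\times\Y)$. Since $W_h\ge0$, we have $r_h\le\delta^{-1}|\Sigma|^2+2|\Sigma||B|$, which is integrable. For the same reason, at fixed $(x,y)$ the inequality holds without $r_h$ for $Z$ outside a ball that does not depend on $h$. On this ball $W_h\to Q(\cdot-B)$ uniformly by \eqref{eq:lin}, and the left side of \eqref{eq:minor} equals $Q(Z-B)-Q(Z-B-H)\le Q(Z-B)$. Hence $r_h\to0$ a.e., and dominated convergence proves the claim.

\step4 Conclusion. Insert $Z=E_h(x)+\nabla_y\varphi$ in \eqref{eq:minor} and average over $k\Y$. On the left, $\varphi$ drops out by \eqref{eq:EL}. On the right, we bound $\fint|\nabla_y\varphi|^2$ by Lemma~\ref{L:rig}. Taking the infimum over $k$ and $\varphi$, using \eqref{eq:cell} and integrating over $\Omega$, we obtain
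\[
\int_{\Omega\times\Y}\big(2\Sigma:(E_h-B)-Q(H)-r_h\big)\le(1+C\delta)\,\E_{h,\hom}(v_h)+\delta\big(C+\|E_h\|_{L^2}^2\big).
\]
As $h\to0$, the left side tends to $\E^\infty_{\hom}(v)$ by \eqref{eq:pair} and Step~3. Now let $\delta\to0$.
\end{proof}

\subsection{Upper bound: Proof of Theorem \ref{T:cons} item (c)}

Fix $v\in W^{2,2}_\iso$, and write $\II=\II_v$, $b=b_v$ and $R=(\nabla'v|b)$. The task is to produce an arbitrary membrane strain $M$ of order $h$. Small displacements produce the first two terms in the next lemma, and wrinkles produce the third. We prove the lemma in Section~\ref{S:dense}.

\begin{lemma}[Membrane strains]\label{L:dense}
The fields
\[
\sym\nabla'u+w\,\II+p\,e_1\otimes e_1,
\]
where $u\in C^\infty(\R^2;\R^2)$, $w\in C^\infty(\R^2)$, and $p\in L^\infty(S)$ satisfies $p\ge0$ and $p\,\II=0$, are dense in $L^2(S;\R^{2\times2}_{\sym})$.
\end{lemma}

\begin{proposition}\label{P:ansatz}
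Let $M\in L^2(S;\R^{2\times2}_{\sym})$, $d\in L^2(\Omega;\R^3)$ and $\delta>0$. There are $v_h\to v$ in $W^{1,2}(\Omega;\R^3)$ such that $\nabla_hv_h=R_h(\Id+hG_h)$, where $R_h\in\SO$, $|G_h|\le C(1+|\II|)$ with $C$ independent of $h$, and
\[
\limsup_{h\to0}\big\|\sym G_h-\iota(x_3\II+M)-\sym(d\otimes e_3)\big\|_{L^2(\Omega)}\le5\delta .
\]
\end{proposition}

\begin{proof}
\step1 Choice of parameters. All norms are $L^2$ norms. By Lemma~\ref{L:dense}, choose $u,w,p$ with
\[
\|\sym\nabla'u+w\II+p\,e_1\otimes e_1-M\|\le\delta,
\]
and then $D\in C^\infty(\R^3;\R^3)$ with $\|\partial_3D+\nabla'w-\II u-d\|\le\delta$. The function $\sqrt p$ is the a.e.\ limit of uniformly bounded functions $a\in C^\infty(\R^2)$, and $\sqrt p\,\II=0$. By dominated convergence we can therefore choose first a small $\lambda>0$, and then one such $a$, so that
\begin{equation}\label{eq:a}
\lambda\|a\|\le\delta,\qquad\|a^2-p\|\le\delta,\qquad2\lambda^{-1}\|a\II\|\le\delta .
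\end{equation}
Below, $O(\cdot)$ is uniform in $x$ and may depend on these choices.

\step2 The ansatz. Put $\theta=\lambda x_1/\sqrt h$ and $\omega_h=2\lambda^{-1}a\sin\theta$, and define
\begin{align*}
v_h&=v+hR\,(x_3e_3+V_h),\\
V_h&=u+we_3+hD+\omega_he_3-hx_3\nabla'\omega_h-\frac{\sqrt h}{2\lambda}a^2\sin2\theta\;e_1-2hx_3a^2\cos^2\theta\;e_3 .
\end{align*}
The field $V_h$ is smooth, $V_h=u+(w+\omega_h)e_3+O(\sqrt h)$, and $h\nabla V_h=O(\sqrt h)$. Since $R\in W^{1,2}\cap L^\infty$, it follows that $v_h\to v$ in $W^{1,2}(\Omega)$.

\step3 The strain. Write $V_h=(V_h',V_{h,3})$. By \eqref{eq:gauss} and the definition of $\II$,
\[
R^\top\nabla_hv_h=\Id+h\big(\nabla_hV_h+\iota((x_3+V_{h,3})\II)-e_3\otimes\II V_h'\big).
\]
The only large terms in $\nabla_hV_h$ come from $\omega_he_3-hx_3\nabla'\omega_h$. They equal $h^{-1/2}A_h$, where $A_h$ is the skew matrix
\[
A_h=\sqrt h\,(e_3\otimes\nabla'\omega_h-\nabla'\omega_h\otimes e_3)=2a\cos\theta\,(e_3\otimes e_1-e_1\otimes e_3)+O(\sqrt h).
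\]
Thus $R^\top\nabla_hv_h=\Id+\sqrt hA_h+hZ_h$, with
\begin{align*}
Z_h={}&\iota\big((x_3+w+\omega_h)\II+\nabla'u\big)+e_3\otimes(\nabla'w-\II u)+\partial_3D\otimes e_3\\
&+(2\lambda x_3a\sin\theta-a^2\cos2\theta)\,e_1\otimes e_1-2a^2\cos^2\theta\;e_3\otimes e_3+O(\sqrt h)(1+|\II|).
\end{align*}
Put $R_h=R\exp(\sqrt hA_h)\in\SO$. Expanding the exponential gives $R_h^\top\nabla_hv_h=\Id+hG_h$ with $G_h=Z_h-\frac12A_h^2+O(\sqrt h)(1+|\II|)$. Since
\[
-\tfrac12A_h^2=2a^2\cos^2\theta\,(e_1\otimes e_1+e_3\otimes e_3)+O(\sqrt h)
\]
and $2\cos^2\theta-\cos2\theta=1$, we arrive at
\begin{align*}
G_h={}&\iota\big(x_3\II+\nabla'u+w\II+a^2e_1\otimes e_1\big)+e_3\otimes(\nabla'w-\II u)+\partial_3D\otimes e_3\\
&+\sin\theta\;\iota\big(2\lambda^{-1}a\II+2\lambda x_3a\,e_1\otimes e_1\big)+O(\sqrt h)(1+|\II|).
\end{align*}
By Step~1, the symmetric part of the first line is within $3\delta$ of $\iota(x_3\II+M)+\sym(d\otimes e_3)$. By \eqref{eq:a}, the second line has norm at most $2\delta+O(\sqrt h)$.
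\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cons} item (c)]
Let $\delta>0$, and write $\|\cdot\|_Q^2=\int_{\Omega\times\Y}Q(x,y,\cdot)$. Approximating the minimizer in \eqref{eq:f} by simple functions of $x'$, we find $M\in L^2(S;\R^{2\times2}_{\sym})$, $d\in L^2(\Omega;\R^3)$ and $\varphi\in L^2(\Omega;W^{1,2}(\Y;\R^3))$ with
\[
\|\iota(x_3\II+M)+d\otimes e_3+\nabla_y\varphi-B\|_Q\le\E^\infty_{\hom}(v)^{1/2}+\delta .
\]
Take $v_h$ from Proposition~\ref{P:ansatz}, and use $k=1$ and $\varphi(x,\cdot)$ in \eqref{eq:cell}. This gives
\[
\E_{h,\hom}(v_h)\le\int_{\Omega\times\Y}W_h(x,y,G_h+\nabla_y\varphi)=\|G_h+\nabla_y\varphi-B\|_Q^2+o(1).
\]
The equality follows from \eqref{eq:lin} and dominated convergence, because $|G_h|\le C(1+|\II|)$ and, by (W4), $W_h(x,y,Z)\le C(1+|Z|^2)$. Therefore
\[
\limsup_{h\to0}\E_{h,\hom}(v_h)^{1/2}\le\E^\infty_{\hom}(v)^{1/2}+(1+5\sqrt\beta)\,\delta .
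\]
A diagonal argument yields $v_h\to v$ in $W^{1,2}(\Omega)$ with $\limsup\E_{h,\hom}(v_h)\le\E^\infty_{\hom}(v)$.

For fixed $h$, the function $W^h_{\hom}(x,\cdot)$ is an infimum of continuous functions and has quadratic growth. By Fatou's lemma, $\E_{h,\hom}$ is thus upper semicontinuous on $W^{1,2}(\Omega;\R^3)$. So we may replace $v_h$ by an element of $C^\infty(\overline\Omega;\R^3)$ at distance at most $h$, raising the energy by at most $h$. Finally, (b) and translation invariance turn the upper limit into a limit.
\end{proof}

\subsection{Density of the membrane strains}\label{S:dense}

In this subsection we work in the plane and write $\nabla$ for $\nabla'$. We use the following classical result.

\begin{theorem}[{\cite{Pak04}; see \cite[Theorem 1.1]{LiuP}}]\label{T:ruled}
If $v\in W^{2,2}_\iso$, then $\nabla v$ is continuous in $S$. For every $x\in S$, either $\nabla v$ is constant near $x$, or it is constant on an open segment in $S$ that contains $x$ and has both endpoints on $\partial S$.
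\end{theorem}

We also use the coarea formula \cite[Theorem 1.1]{MSZ03}: for continuous $g\in W^{1,2}(S)$ and Borel $\eta\ge0$,
\begin{equation}\label{eq:coarea}
\int_S\eta\,|\nabla g|\dd x=\int_\R\int_{\{g=t\}}\eta\dd\mathcal H^1\dd t .
\end{equation}

\begin{lemma}\label{L:airy}
Let $\psi\in W^{2,2}_{\rm loc}(\R^2)$ satisfy $\nabla^2\psi=0$ a.e.\ outside $S$ and $\cof\nabla^2\psi:\II=0$ a.e.\ in $S$. Then $\nabla^2\psi=0$ a.e.\ on $\{\II\ne0\}$.
\end{lemma}

\begin{proof}
The equation says that $\psi$ is affine along the rulings of $v$, so that $\psi$ is determined there by its values outside $S$. The coarea formula lets us carry this out on almost every ruling. We fix Borel representatives for which the equation and \eqref{eq:gauss} hold everywhere in $S$.

\step1 Approximation. Since $S$ is Lipschitz, $\R^2\setminus\overline S$ has finitely many components $U_i$. Their closures are disjoint and cover $\partial S$. On $U_i$, the function $\psi$ equals an affine function $\ell_i$. Choose $\psi_0\in C^\infty(\R^2)$ equal to $\ell_i$ near each $\overline{U_i}$. Then $\psi-\psi_0$ vanishes outside $\overline S$, and so belongs to $W^{2,2}_0(S)$. Hence there are $\psi_j\in C^\infty(\R^2)$, equal to $\ell_i$ near each $\overline{U_i}$, that converge to $\psi$ in $W^{2,2}(S)$ and therefore uniformly on $S$.

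Mollifying an extension of $v$ gives $v_j\in C^\infty(\R^2;\R^3)$ with $v_j\to v$ in $W^{2,2}(S)$ and $\nabla v_j\to\nabla v$ pointwise in $S$. After passing to a subsequence,
\[
\eta:=\sum_j\big(|\nabla^2\psi_j-\nabla^2\psi|+|\nabla^2v_j-\nabla^2v|\big)\in L^2(S).
\]

\step2 Good levels. Let $g$ be an entry of $\nabla v$. Call $t\in\R$ good if
\[
\int_{\{g=t\}}\eta\dd\mathcal H^1<\infty\qquad\text{and}\qquad\mathcal H^1\big(\{g=t\}\cap\{\nabla g=0\}\big)=0 .
\]
By \eqref{eq:coarea}, almost every $t$ is good. By \eqref{eq:coarea} again, $g(x)$ is good for a.e.\ $x\in\{\nabla g\ne0\}$.

\step3 If $t=g(x)$ is good, then $\psi(x)=\ell_i(x)$ for some $i$. Indeed, the second condition in Step~2 prevents $\nabla v$ from being constant near $x$. So $x$ lies on a segment $L\subset\{g=t\}$ as in Theorem~\ref{T:ruled}. Let $\tau$ be its unit direction. By the first condition, $\nabla^2v_j\to\nabla^2v$ and $\nabla^2\psi_j\to\nabla^2\psi$ in $L^1(L)$.

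Integrate $\partial_\tau\nabla v_j$ over subsegments of $L$ and let $j\to\infty$. Since $\nabla v$ is constant on $L$, \eqref{eq:gauss} gives $\II\tau=0$ a.e.\ on $L$. Also $\II\ne0$ a.e.\ on $L$, by the second condition. So $\II$ is a nonzero multiple of $\tau^\perp\otimes\tau^\perp$ a.e.\ on $L$, and the equation for $\psi$ becomes $\nabla^2\psi\,\tau\cdot\tau=0$ there.

An endpoint of $L$ lies in some $\overline{U_i}$, and $\psi_j=\ell_i$ near that endpoint. Thus
\[
|\psi_j(x)-\ell_i(x)|\le\mathcal H^1(L)\int_L|\nabla^2\psi_j\,\tau\cdot\tau|\dd\mathcal H^1\to0 .
\]

\step4 Conclusion. We have $\nabla^2\psi=0$ a.e.\ on each set $\{\psi=\ell_i\}$. By Steps~2 and~3, these sets cover almost all of $\{\nabla g\ne0\}$. As $g$ runs through the six entries of $\nabla v$, the sets $\{\nabla g\ne0\}$ cover $\{\II\neq0\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:dense}]
The fields in question form a convex cone. If it is not dense, then some nonzero $\sigma\in L^2(S;\R^{2\times2}_{\sym})$ has a nonnegative scalar product with all of them. Extend $\sigma$ by zero to $\R^2$. Varying $u$, $w$ and $p$ gives
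\[
\operatorname{div}\sigma=0\ \text{ in }\R^2,\qquad\sigma:\II=0\ \text{ a.e.\ in }S,\qquad\sigma_{11}\ge0\ \text{ a.e.\ on }\{\II=0\}.
\]
By the first property, $\sigma=\cof\nabla^2\psi$ for an Airy function $\psi\in W^{2,2}_{\rm loc}(\R^2)$. After subtracting an affine function, $\psi$ has compact support. By Lemma~\ref{L:airy}, $\sigma=0$ a.e.\ on $\{\II\ne0\}$. Hence $\partial_2^2\psi=\sigma_{11}\ge0$ a.e.\ in $\R^2$. A compactly supported function that is convex in $x_2$ vanishes. So $\sigma=0$, a contradiction.
\end{proof}

\appendix
\section{On condition (W4)}\label{A}

We show that Theorem~\ref{T:cons}(c) fails if (W4) is dropped. For $x_3\ne0$ let
\[
W(x,y,F)=\dist^2(F,\SO)+\big(\dist(F,\SO)-x_3^2\big)_+,\qquad B(x,y)=\mathbf 1_{\{0<y_1<1/2\}}\,e_3\otimes e_3 ,
\]
and omit the second term of $W$ when $x_3=0$. Then (W1)--(W3) hold with $Q(G)=|\sym G|^2$. The error in (W3) is uniform in $y$, and $|W(F)-W(G)|\le C(1+|F|+|G|)|F-G|$. So $W$ also satisfies \cite[Definition 4.1]{BBNPR24} as printed.

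For any $F$ and $\varphi$, the third column of $(F+\nabla_y\varphi)(\Id+hB)^{-1}$ is $Fe_3$ on one half of the cell and $Fe_3/(1+h)$ on the other. For $h\le1$, one of these two vectors has a length that differs from $1$ by at least $h/3$. Hence $W^h_{\hom}(x,F)\ge\frac12(h/3-x_3^2)_+$ for a.e.\ $x$. It follows that $\E_{h,\hom}\ge ch^{-1/2}$ on all deformations, whereas $\E^\infty_{\hom}$ is finite on $W^{2,2}_\iso$.

\begin{thebibliography}{BGNPP23}

\bibitem[BF07]{BF07} M.~Ba\'ia and I.~Fonseca. The limit behavior of a family of variational multiscale problems. \emph{Indiana Univ. Math. J.} 56, 2007.

\bibitem[BGNPP23]{BGNPP23} S.~Bartels, M.~Griehl, S.~Neukamm, D.~Padilla-Garza and C.~Palus. A nonlinear bending theory for nematic LCE plates. \emph{Math. Models Methods Appl. Sci.} 33, 2023.

\bibitem[BBNPR24]{BBNPR24} K.~B\"ohnlein, L.~Bouck, S.~Neukamm, D.~Padilla-Garza and K.~Richter. Commutativity and non-commutativity of limits in the nonlinear bending theory for prestrained microheterogeneous plates. arXiv:2410.15679.

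\bibitem[BNPS23]{BNPS23} K.~B\"ohnlein, S.~Neukamm, D.~Padilla-Garza and O.~Sander. A homogenized bending theory for prestrained plates. \emph{J. Nonlinear Sci.} 33, 2023.

\bibitem[CS19]{CS19} W.~Cao and L.~Sz\'ekelyhidi. Very weak solutions to the two-dimensional Monge--Amp\`ere equation. \emph{Sci. China Math.} 62, 2019.

\bibitem[FJM02]{FJM02} G.~Friesecke, R.~D. James and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55, 2002.

\bibitem[FJM06]{FJM06} G.~Friesecke, R.~D. James and S.~M\"uller. A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence. \emph{Arch. Ration. Mech. Anal.} 180, 2006.

\bibitem[Hor11]{Hor11} P.~Hornung. Approximation of flat $W^{2,2}$ isometric immersions by smooth ones. \emph{Arch. Ration. Mech. Anal.} 199, 2011.

\bibitem[HNV14]{HNV14} P.~Hornung, S.~Neukamm and I.~Vel\v ci\'c. Derivation of a homogenized nonlinear plate theory from 3d elasticity. \emph{Calc. Var. Partial Differential Equations} 51, 2014.

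\bibitem[LMP10]{LMP10} M.~Lewicka, M.~G. Mora and M.~R. Pakzad. Shell theories arising as low energy $\Gamma$-limit of 3d nonlinear elasticity. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 9, 2010.

\bibitem[LP17]{LP17} M.~Lewicka and M.~R. Pakzad. Convex integration for the Monge--Amp\`ere equation in two dimensions. \emph{Anal. PDE} 10, 2017.

\bibitem[LiP13]{LiuP} Z.~Liu and M.~R. Pakzad. Rigidity and regularity of co-dimension one Sobolev isometric immersions. arXiv:1302.0075.

\bibitem[MSZ03]{MSZ03} J.~Mal\'y, D.~Swanson and W.~P. Ziemer. The co-area formula for Sobolev mappings. \emph{Trans. Amer. Math. Soc.} 355, 2003.

\bibitem[M\"ul87]{Mul87} S.~M\"uller. Homogenization of nonconvex integral functionals and cellular elastic materials. \emph{Arch. Ration. Mech. Anal.} 99, 1987.

\bibitem[MN11]{MN11} S.~M\"uller and S.~Neukamm. On the commutability of homogenization and linearization in finite elasticity. \emph{Arch. Ration. Mech. Anal.} 201, 2011.

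\bibitem[NR24]{NR24} S.~Neukamm and K.~Richter. Linearization and homogenization of nonlinear elasticity close to stress-free joints. arXiv:2406.04831.

\bibitem[NS18]{NS18} S.~Neukamm and M.~Sch\"affner. Quantitative homogenization in nonlinear elasticity for small loads. \emph{Arch. Ration. Mech. Anal.} 230, 2018.

\bibitem[NV13]{NV13} S.~Neukamm and I.~Vel\v ci\'c. Derivation of a homogenized von-K\'arm\'an plate theory from 3D nonlinear elasticity. \emph{Math. Models Methods Appl. Sci.} 23, 2013.

\bibitem[PG22]{PG22} D.~Padilla-Garza. Dimension reduction through Gamma convergence for general prestrained thin elastic sheets. \emph{Calc. Var. Partial Differential Equations} 61, 2022.

\bibitem[Pak04]{Pak04} M.~R. Pakzad. On the Sobolev space of isometric immersions. \emph{J. Differential Geom.} 66, 2004.

\bibitem[Sch07]{Sch07} B.~Schmidt. Plate theory for stressed heterogeneous multilayers of finite bending energy. \emph{J. Math. Pures Appl.} 88, 2007.

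\end{thebibliography}

\end{document}
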